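\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Non-radial fractional NLS]{Scattering below the ground state for the focusing fractional NLS with non-radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the powers $p$ for which scattering below the ground state holds for the focusing fractional NLS without any symmetry. In every dimension $d$, and for $s$ in an explicit range ($5/6\le s<1$ when $d=3,4,5$), it holds if and only if $p\ge 1+4/d$. The main ingredient is the coercivity of the virial functional taken relative to the centre of mass, which we prove with a diamagnetic inequality whose gauge depends on the scale. In dimension one, some restriction on $s$ is necessary.
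\end{abstract}
\maketitle

\begin{center}\small
\textbf{Key Words:} fractional Schr\"odinger equation; scattering; traveling waves.\\
\textbf{AMS Classification:} 35P25, 35Q55, 35R11.
\end{center}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq}
i\partial_tu-(-\Delta)^su=-|u|^{p-1}u,\qquad u(0)=u_0\in H^s(\R^d),
\end{equation}
with $d\ge1$ and $\frac12<s<1$. Its scaling exponent $s_c=\frac d2-\frac{2s}{p-1}$ is always assumed to lie in $(0,s)$. With $T[u]=\|(-\Delta)^{s/2}u\|_2^2$, the mass and the energy are
$$M[u]=\|u\|_2^2,\qquad E[u]=\tfrac12T[u]-\tfrac1{p+1}\|u\|_{p+1}^{p+1}.$$
Let $Q$ be the ground state of $(-\Delta)^sQ+Q=Q^p$, which optimizes the Gagliardo--Nirenberg inequality \cite{FLS}. Put
$$\cG[u]=\Big(\frac{T[u]^{s_c}M[u]^{s-s_c}}{T[Q]^{s_c}M[Q]^{s-s_c}}\Big)^{\frac{p-1}{2s}},\qquad
\cH[u]=\Big(\frac{E[u]^{s_c}M[u]^{s-s_c}}{E[Q]^{s_c}M[Q]^{s-s_c}}\Big)^{\frac{p-1}{2s}}.$$
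We say that $u_0$ is \emph{below the ground state} if $\cG[u_0]<1$, which forces $E[u_0]\ge0$, and $\cH[u_0]<1$.

Sun, Wang, Yao and Zheng \cite{SWYZ} proved that radial solutions below the ground state scatter, for $d\ge3$, $s>\frac d{d+1}$ and a range of $p$. They asked whether the symmetry can be dropped. Other radial results are in \cite{GZ,GSWZ}, and blow-up on the other side of the threshold is in \cite{BHL}. Without symmetry, Hong and Sire \cite{HS1} proved small data scattering for $p>\max(3,1+\frac4d)$.

For $s=1$ the symmetry is removed by Galilean invariance \cite{DHR,DM}, which \eqref{eq} lacks. Several other models without this invariance have been treated recently. Candy and Nakanishi \cite{CN} handle the 4D Zakharov system. Inui, Komada and Nishimura \cite{IKN,IN} use Pausader's virial identity orthogonal to the momentum \cite{Pa}. This needs $d\ge2$ and a power that is at least mass-critical in $d-1$ variables, and for the fourth-order NLS they leave the lower powers and the case $d=1$ open. There Komada \cite{Ko} obtains scattering below a fraction of the threshold.

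Our main result reaches both the ground state and the optimal power. Set
$$s_1=\tfrac{12}{13},\qquad s_2=\tfrac9{10},\qquad s_d=\tfrac56\quad(d\ge3).$$

\begin{theorem}\label{main}
Let $d\ge1$, $s_d\le s<1$, $s>1-\frac1d$ and $0<s_c<s$.
\begin{itemize}
\item[(a)] If $p\ge1+\frac4d$, then every $u_0\in H^s$ below the ground state generates a global solution, and there are $u_\pm\in H^s$ with
$$\lim_{t\to\pm\infty}\|u(t)-e^{-it(-\Delta)^s}u_\pm\|_{H^s}=0.$$
\item[(b)] If $p<1+\frac4d$, there are traveling solitary waves of arbitrarily small $H^s$ norm. They are below the ground state and do not scatter. This part holds for all $s\in(\frac12,1)$.
\end{itemize}
\end{theorem}

The endpoint $p=1+\frac4d$ contains the cubic equation on $\R^2$ and the quintic equation on $\R$. For smaller $s$ we prove the following.

\begin{theorem}\label{second}
Let $\max(\frac12,1-\frac1d)<s<1$, $p\ge1+\frac4d$ and $s_c<s$.
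\begin{itemize}
\item[(a)] If $\cG[u_0]<1$ and $\cH[u_0]<2s-1$, the solution is global and scatters.
\item[(b)] If $d\ge3$, $s\ge\frac34$ and $p\ge1+\frac5d$, every solution below the ground state is global and scatters.
\item[(c)] If $d=1$, there is a traveling solitary wave with $\cG,\cH\le C_p(2s-1)$.
\end{itemize}
\end{theorem}

\begin{remark}
On the line the true scattering threshold is therefore comparable to $2s-1$ times that of the ground state. In particular Theorem \ref{main}(a) is false for $d=1$ and $s$ near $\frac12$. Small traveling waves were found earlier for the half-wave equation \cite{KLR,BGLV} and for the mass-critical equation on the line \cite{NR}; see also \cite{HS2}. Ours come from the same mechanism.
\end{remark}

\begin{remark}
We do not claim that the values $s_d$ are optimal. Within the parameter range of \cite{SWYZ}, the question remains open only for $d=3,4$, $s<\frac56$ and $1+\frac4d\le p<1+\frac5d$. The cubic equation on $\R^3$ is covered in its whole energy-subcritical range $s>\frac34$.
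\end{remark}

The difficulty is the following. Relative to the moving centre of mass, the kinetic term $T$ of the virial identity becomes $T-P\cdot V/M$, where $P$ is the momentum and $2sV$ is the total mass current. The correction can cancel almost all of $T$. We show that it is always paid for by kinetic energy which can be removed without changing the mass or the potential energy (Proposition \ref{key}).

Section 2 contains the Cauchy theory. Section 3 reduces scattering to the absence of compact solutions, in the spirit of \cite{KM}. At the endpoint it uses Dodson's theorem for the mass-critical NLS, as was done for Klein--Gordon in \cite{KSV}. Section 4 contains the virial identity, the coercivity and the Morawetz estimate. The traveling waves are constructed in the appendix.

\section{Notations and Preliminaries}

In Sections 2--4 the hypotheses of the first sentence of Theorem \ref{second} are in force. We write
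$$a=p-1,\quad q=p+1,\quad q_0=2+\tfrac4d,\quad r=2s,\quad \sigma=1-s,$$
and $\omega(\xi)=|\xi|^r$, $F(u)=|u|^au$, $\delta_hu=u(\cdot+h)-u$. The Fourier transform is unitary. For $N\in2^{\mathbb Z}$, $u_N$ is a Littlewood--Paley piece. For a cube $B$, $u_B$ is the sharp Fourier restriction to $B$. We abbreviate $L^m(I\times\R^d)$ to $L^m(I)$.

Let $X^0(I)$ be the space of right-continuous $w:I\to L^2$ with finite norm
$$\|w\|_{X^0}=\sup_t\|w(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_k\|e^{it_k\omega}w(t_k)-e^{it_{k-1}\omega}w(t_{k-1})\|_2^2\Big)^{1/2},$$
and let $\|u\|_{X^s}^2=\|u\|_{X^0}^2+\int\|\delta_hu\|_{X^0}^2|h|^{-d-2s}dh$. The latter norm controls the $2$-variation of $e^{it\omega}u$ in $H^s$, so elements of $X^s(\R)$ scatter. A \emph{solution} is a mild solution in $C_tH^s$ which lies in $X^s$ on compact intervals. Writing $u_N$ as an average of differences, and then summing over $N$, gives
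\begin{equation}\label{besov}
\|u_N\|_{X^0}\lesssim\min(1,N^{-s})\|u\|_{X^s},\qquad \|\delta_hu\|_{X^0}\lesssim|h|^s\|u\|_{X^s}.
\end{equation}

We use the stopping time decomposition of Koch and Tataru, see \cite[\S2]{HHK}. If $\|w\|_{X^0}=1$, then
\begin{equation}\label{dec}
w=\sum_{j\ge0}w^{(j)},
\end{equation}
where $w^{(j)}$ is piecewise a free wave, with $O(4^j)$ pieces of $L^2$ norm $O(2^{-j})$, and has no larger Fourier support than $w$. The Strichartz estimate at frequency $1$ and scaling give, for $m\ge q_0$,
\begin{equation}\label{str}
\|w_N^{(j)}\|_{L^m(I)}\lesssim2^{-j(1-2/m)}N^{\frac d2-\frac{d+r}m}.
\end{equation}
For $m=q_0$ and $m=q$ the exponent of $N$ lies in $(0,s)$. Hence, for some $\theta>0$,
\begin{equation}\label{interp}
\|w\|_{L^q(I)}\lesssim\|w\|_{X^0}^\theta\|w\|_{X^s}^{1-\theta}.
\end{equation}

\begin{lemma}\label{smooth}
Let $\mathbf v\in\R^d$, and suppose $|\nabla\omega-\mathbf v|\ge\nu$ on the Fourier support of $w$. Then
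$$\int_I\int_{|x-x_0-t\mathbf v|\le R}|w|^2\,dx\,dt\lesssim\frac R\nu\log^2\Big(2+\frac{|I|\nu}R\Big)\|w\|_{X^0(I)}^2.$$
\end{lemma}
\begin{proof}
Split the support into sets on which $\pm(\partial_j\omega-\mathbf v_j)\ge\nu/\sqrt d$. On each of them $\xi_j\mapsto\omega-\mathbf v\cdot\xi$ is injective, by convexity. For a free wave, Plancherel's theorem in $t$ and the other $d-1$ variables gives the bound without the logarithm. So $w^{(j)}$ has $L^2$ norm $\lesssim\min((R/\nu)^{1/2},|I|^{1/2}2^{-j})$ on the region. Sum over $j$.
\end{proof}

The next estimate compensates for the derivative loss in \eqref{str}.

\begin{lemma}\label{kato}
We have $\int_I\int|u|^a|w|^2\le\kappa\|w\|_{X^0}^2$ with $\kappa\lesssim\|u\|_{X^s}^a$, uniformly in $I$. Moreover $\kappa\to0$ as $\|u\|_{L^q(I)}\to0$ with $\|u\|_{X^s}$ bounded.
\end{lemma}
\begin{proof}
It suffices to show that, if $\|u_1\|_{X^0}=\|w\|_{X^0}=1$, then
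\begin{equation}\label{dyad}
\iint|u_1|^{4/d}|w_N|^2\lesssim\min(N,N^{-1})^c
\end{equation}
for some $c>0$. Indeed, by Bernstein's inequality $4/d$ can be replaced by $a$. Rescaling to $u_K$ produces the factor $K^{as_c}$, so \eqref{besov} and $0<s_c<s$ give
$$\iint|u_K|^a|w_N|^2\lesssim\min(K,K^{-1})^{c'}\min(N,N^{-1})^{c'}\|u\|_{X^s}^a.$$
The geometric decay allows us to sum. Each term is also $\lesssim_N\|u\|_{L^q}^a$, which gives the second assertion. For $N\lesssim1$, \eqref{dyad} follows from H\"older's inequality and \eqref{str}. Let $N$ be large.

\emph{The case $d\le2$.} Free waves at frequencies $1$ and $N$ have relative speed $\sim N^{r-1}$, so they obey the standard $L^2_{t,x}$ bilinear estimate with constant $N^{-(r-1)/2}$. Together with \eqref{str} this gives
$$\big\||u_1|^{\frac2d-1}u_1^{(j)}w_N^{(l)}\big\|_{L^2}\lesssim\min\big(N^{-(r-1)/2},N^C2^{-c(j+l)}\big).$$
Summing over $j,l$ proves \eqref{dyad}.

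\emph{The case $d\ge3$.} By the same summation in $l$, it is enough to treat a free wave $w_N$. Choose an integrable $\phi\gtrsim\langle x\rangle^{-d-1}$ with compact Fourier support. The Plancherel--P\'olya inequality gives $|u_1|^{4/d}\lesssim U:=\phi*|u_1|^{4/d}$. We set $U=0$ for $t\notin I$. Since $U\ge0$ has bounded Fourier support in $x$, orthogonality lets us assume that $w_N$ has frequencies in a unit cube with centre $\xi_0$. Put
$$\mathbf v=\nabla\omega(\xi_0),\qquad\Theta=N^{2\sigma},\qquad\text{so that}\quad\Theta|\mathbf v|\sim N.$$
By $TT^*$ we must bound $g\mapsto U^{1/2}G*(U^{1/2}g)$ on $L^2_{t,x}$, where $G$ is the kernel of $e^{-it\omega}$ smoothly localized to the cube.

On the cube, $\Theta(\omega-\omega(\xi_0)-\mathbf v\cdot(\xi-\xi_0))$ is uniformly smooth and uniformly convex. Split $G=\sum_RG_R$ by a smooth dyadic partition of unity with $\langle(t/\Theta,x-t\mathbf v)\rangle\sim R\ge1$. In estimating $G_R$ we may restrict to one translate $\Pi$ of $\{|t|\lesssim R\Theta,\ |x-t\mathbf v|\lesssim R\}$. There, convolution with $G_R$ has norms
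$$L^2\to L^2:\ \lesssim R\Theta,\qquad L^2\to L^{q_0}:\ \lesssim(R\Theta)^{1/2}\Theta^{1/q_0},\qquad L^1\to L^\infty:\ \lesssim R^{-d/2}.$$
The first two hold for $G$ by unitarity and the Strichartz estimate, and they persist because the cutoff has Fourier transform bounded in $L^1$. The third is stationary phase.

By Jensen's inequality and Lemma \ref{smooth}, $\iint_\Pi U^{d/2}\lesssim R\Theta N^{-1}\log^2N$. Put
$$\lambda=(N^{-1}\log^2N)^{2/d},\qquad E_j=\{2^j\le U<2^{j+1}\},\qquad\alpha_j=2^jR/\lambda.$$
Then $|E_j\cap\Pi|\lesssim\Theta R^{1+d/2}\alpha_j^{-d/2}$. The three bounds, and the dual of the second, give
\begin{align*}
2^{\frac{j+l}2}\|1_{E_j}G_R*1_{E_l}\|_{2\to2}
&\lesssim\lambda\Theta(\alpha_j\alpha_l)^{\frac12}\min\big\{1,\max(\alpha_j,\alpha_l)^{-\frac1{q_0}},(\alpha_j\alpha_l)^{-\frac d4}\big\}\\
&\lesssim\lambda\Theta\,e^{-c|\log\alpha_j|-c|\log\alpha_l|},
\end{align*}
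because $d/4>1/2$. As in \cite{KT}, Schur's test sums this over $j,l,R$ to $O(\lambda\Theta)$. Finally $\lambda\Theta\lesssim N^{-c}$, since $\sigma<1/d$.
\end{proof}

\begin{proposition}\label{lwp}
\begin{itemize}
\item[(i)] Data with $\|u_0\|_{H^s}\le A$ have a unique solution for a time depending only on $A$. It conserves $M$ and $E$, and the flow is Lipschitz in $L^2$ on such data.
\item[(ii)] There is $\eta=\eta(A)>0$ with the following property. If $\sup_I\|u\|_{H^s}\le A$ and $\|u\|_{L^q(I)}\le\eta$, then $\|u\|_{X^s(I)}\lesssim A$, and for $t'\in I$
$$\|u\|_{L^q(I)}\lesssim_A\|e^{-i(t-t')\omega}u(t')\|_{L^q(I)}^\theta.$$
In particular, a solution bounded in $H^s$ which lies in $L^q(\R)$ scatters.
\item[(iii)] Let $u_n$ be global solutions, uniformly bounded in $H^s$, with $u_n(0)\rightharpoonup u_0$. Then $u_n$ converges to the solution with data $u_0$, weakly in $H^s$ at each time and strongly in $L^2_{\rm loc}(\R^{1+d})$.
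\end{itemize}
\end{proposition}
\begin{proof}
Suppose $|g|\le U|w|$, where $\iint U|z|^2\le\kappa\|z\|_{X^0}^2$ for all $z$. Testing against $z=\sum1_{[t_{k-1},t_k)}e^{-it\omega}f_k$ with $\sum\|f_k\|_2^2=1$ gives
\begin{equation}\label{duh}
\Big\|\int_{t'}^te^{-i(t-\tau)\omega}g\,d\tau\Big\|_{X^0}\lesssim\kappa^{1/2}\|U^{1/2}w\|_{L^2}\le\kappa\|w\|_{X^0}.
\end{equation}
Since $|F(u)-F(v)|\lesssim(|u|^a+|v|^a)|u-v|$, this applies to $F(u)$, $\delta_hF(u)$ and $F(u)-F(v)$.

(i) We have $\|u\|_{L^q(I)}\lesssim|I|^{1/q}\|u\|_{X^s}$. So for short $I$, Lemma \ref{kato} makes the Duhamel map a contraction, in the $X^0$ metric, of a ball in $X^s\cap C_tL^2\subset C_tH^s$. This gives existence, uniqueness and the Lipschitz bound. Mass is conserved because $u\in C_tH^s\cap C^1_tH^{-s}$. For the energy, replace $F(u)$ by $P_{\le K}F(P_{\le K}u)$. The resulting solutions conserve a truncated energy and lie in the same ball. By \eqref{besov} and \eqref{duh} they are $O(K^{-s})$-close to $u$ in $X^0$. Thus $E[u(t)]\le E[u_0]$, and reversing time gives equality.

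(ii) By \eqref{duh}, a bound $2CA$ in $X^s$ on a subinterval improves to $CA$. We extend the subinterval in steps of the length given by (i). For $w=e^{-i(t-t')\omega}u(t')$, the inequality $|F(u)|\le|u|^a(|u-w|+|w|)$ and \eqref{duh} give $\|u-w\|_{X^0}\lesssim\||u|^{a/2}w\|_{L^2}\lesssim\|w\|_{L^q}$. Now use \eqref{interp}.

(iii) The $u_n$ are equicontinuous in $L^2$. By the Arzel\`a--Ascoli and Rellich theorems, subsequences converge to mild solutions. These lie locally in $X^s$ by lower semicontinuity, and uniqueness applies.
\end{proof}

The following known results are needed only when $p=1+\frac4d$.

\begin{lemma}\label{restr}
Let $w=e^{-it\omega}f$, where $\hat f$ is supported in a sufficiently small cube $B_0$ inside a fixed compact subset of $\R^d\setminus\{0\}$.
\begin{itemize}
\item[(i)] {\rm(\cite{BS})} The Lorentz estimate $\|w\|_{L^{q_0,2}(\R^{1+d})}\lesssim\|f\|_2$ holds.
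\item[(ii)] {\rm(\cite[\S9]{Ta}, \cite{Ca})} If $m>\frac{d+3}{d+1}$ and $B,B'\subset B_0$ are cubes of side $\ell$ at distance $\sim\ell$, then
$\|w_Bw_{B'}\|_{L^m}\lesssim\ell^{d-\frac{d+2}m}\|f_B\|_2\|f_{B'}\|_2$.
\end{itemize}
\end{lemma}
For $d=1$, (ii) follows from Plancherel's theorem and Bernstein's inequality.

\begin{theorem}[\cite{Do}]\label{dodson}
Let $Q_0$ be the ground state of $i\partial_tv+\Delta v=-|v|^{4/d}v$, and let $c<1$. Solutions with $\|v(0)\|_2\le c\|Q_0\|_2$ are global and satisfy $\|v\|_{L^{q_0}(\R^{1+d})}\le C(c)$.
\end{theorem}

\section{Scattering Criterion for fractional NLS}

Let $\beta=\frac{da}{4s}\ge\frac1s$ and $J(\xi)=|\xi|^{-2\sigma}\xi$. Define
$$P[f]=\int\xi|\hat f|^2,\quad V[f]=\int J(\xi)|\hat f|^2,\quad\cN[f]=\frac{2\beta}q\|f\|_q^q,$$
\begin{equation}\label{K}
\cK[f]=T-\frac{P\cdot V}M=\frac1{2M}\iint(\xi-\xi')\cdot(J(\xi)-J(\xi'))|\hat f(\xi)|^2|\hat f(\xi')|^2\ge0.
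\end{equation}
Then $2E=T-\cN/\beta$. The Pohozaev identity reads $\cN[Q]=T[Q]$, so the sharp Gagliardo--Nirenberg inequality takes the form
\begin{equation}\label{GN}
\cN[f]\le\cG[f]\,T[f],\qquad\cG[f]=\tfrac{2\beta}qC_{GN}T[f]^{\beta-1}M[f]^{q/2-\beta}.
\end{equation}

Fix $u_0\neq0$ below the ground state, with mass $M_0$, energy $E_0$ and $h_0=\cH[u_0]$. Put $T_0=\frac{2\beta}{\beta-1}E_0$ and
$$\cS=\{f\in H^s:\ M[f]\le M_0,\ E[f]\le E_0,\ T[f]\le T_0\}.$$
By \eqref{GN}, $u_0\in\cS$. Since $T[Q]=\frac{2\beta}{\beta-1}E[Q]$,
\begin{equation}\label{pos}
M[f]\le M_0,\ T[f]\le T_0\quad\Longrightarrow\quad\cG[f]\le h_0,\ \ 2E[f]\ge(1-h_0/\beta)T[f].
\end{equation}
Hence $T<T_0$ on $\cS$, and solutions starting in $\cS$ stay there and are global. The set $\cS$ is also weakly closed. Indeed, if $f_n\rightharpoonup f\ne0$, then $E[f_n]=E[f]+E[f_n-f]+o(1)$ by the Brezis--Lieb lemma, and $E[f_n-f]\ge0$ for large $n$ by \eqref{pos}.

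\begin{proposition}\label{crit}
Suppose that for some $\vartheta<1$
\begin{equation}\label{C}
\cN[f]\le\vartheta\,\cK[f]\qquad\text{for all }f\in\cS\setminus\{0\}.
\end{equation}
Then either all solutions in $\cS$ scatter, or $\cS$ contains a nonzero solution whose forward orbit is precompact in $H^s$ modulo translations.
\end{proposition}

In this section constants may depend on $\cS$ and $\vartheta$, and $\eta$ is as in Proposition \ref{lwp}. The first lemma is an inverse Strichartz estimate in the manner of \cite{Bo,BV}.

\begin{lemma}\label{bubble}
There are $\delta>0$ and a compact set $\mathcal A\subset\R^d\setminus\{0\}$ with the following property. Let $u$ be a solution in $\cS$ with $\|u\|_{L^q(I)}=\eta$, where $I=[t',t'']$, and let $w=e^{-i(t-t')\omega}u(t')$. Then there are $(t_0,x_0)\in I\times\R^d$ and a dyadic cube $B\subset\mathcal A$ of side $1/L\le1$ such that
$$|I|\ge\delta L^2,\qquad|w_B(t_0,x_0)|\ge\delta L^{-d/2}.$$
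If $p>1+\frac4d$, then $L\le1/\delta$.
\end{lemma}
\begin{proof}
Proposition \ref{lwp}(ii) gives $\|w\|_{L^q(I)}\gtrsim1$. Very high and very low frequencies are negligible by \eqref{str}. So we may replace $w$ by $w_{B_0}$, where $B_0$ belongs to a fixed finite family of small dyadic cubes away from the origin. If $q>q_0$, interpolation with $L^{q_0}$ gives $\|w\|_{L^\infty(I)}\gtrsim1$, and Bernstein's inequality gives $|I|\gtrsim1$. We take $B=B_0$.

Let $q=q_0$. By Lemma \ref{restr}(i) there is $\lambda$ such that $Z=\{(t,x):t\in I,\ |w|>\lambda\}$ satisfies $\lambda^q|Z|\gtrsim1$. Write $B\sim B'$ for nonadjacent dyadic cubes with adjacent parents. Let $\ell_*$ be a small dyadic number comparable to $\lambda^{2/d}$. The Whitney decomposition gives
$$w^2=\sum_{\ell\ge\ell_*}\ \sum_{B\sim B',\ \text{side }\ell}w_Bw_{B'}+O(\ell_*^d),$$
and we arrange that the error is at most $\lambda^2/2$. Fix $m\in(\frac{d+3}{d+1},\frac q2)$. Put $\gamma=\frac{d+2}m-d>0$, $m_*=\min(m,m')>1$ and $b_{BB'}=\ell^\gamma\|w_Bw_{B'}\|_{L^m(I)}$.

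At a fixed scale, $\sum b_{BB'}\lesssim1$ by Lemma \ref{restr}(ii). The products have spatial Fourier supports in boundedly overlapping cubes, so their sum has $L^m(I)$ norm $\lesssim\ell^{-\gamma}(\sum b_{BB'}^{m_*})^{1/m_*}$, see \cite[Lemma 6.1]{TVV}. Therefore
$$\ell_*^{-\gamma}\lesssim\lambda^2|Z|^{1/m}\lesssim\ell_*^{-\gamma}\sup b_{BB'}^{1-1/m_*},$$
and some pair has $b_{BB'}\gtrsim1$. Interpolating with Lemma \ref{restr}(ii) at a smaller exponent gives $\|w_Bw_{B'}\|_{L^{q/2}(I)}\gtrsim1$ and $\|w_Bw_{B'}\|_{L^\infty(I)}\gtrsim\ell^d$. Hence
$$1\lesssim\|w_B\|_{L^q(I)}\lesssim(|I|\ell^2)^{1/q},\qquad\|w_B\|_{L^\infty(I)}\gtrsim\ell^{d/2}.\qedhere$$
\end{proof}

Let $\xi_0$ be the centre of $B$ and $\mathbf v=\nabla\omega(\xi_0)$. We call $\Gamma=(t_0,x_0,\xi_0,L)$ a \emph{frame}, and set
$$(\Gamma u)(t,x)=L^{d/2}e^{-iLx\cdot\xi_0+iL^2t(\omega(\xi_0)-\xi_0\cdot\mathbf v)}u(t_0+L^2t,x_0+Lx+L^2t\mathbf v).$$
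This preserves mass. It preserves the spacetime $L^q$ norm, up to a bounded factor when $p>1+\frac4d$. It turns \eqref{eq} into
\begin{equation}\label{frame}
i\partial_tv=\Omega(D)v-L^{2-\frac{da}2}F(v),\qquad\Omega(\zeta)=L^2\big(\omega(\xi_0+\tfrac\zeta L)-\omega(\xi_0)-\mathbf v\cdot\tfrac\zeta L\big).
\end{equation}
Lemma \ref{bubble} says that $|\langle\Gamma w(0),\varphi_0\rangle|\ge\delta$, where $\hat\varphi_0=(2\pi)^{-d/2}1_{[-1/2,1/2]^d}$.

\begin{lemma}\label{limit}
Assume \eqref{C}. Let $u_n$ be solutions in $\cS$, bounded in $L^q(I_n)$, and let $\Gamma_n=(t_n,x_n,\xi_n,L_n)$ be frames with $t_n\in I_n$. Along a subsequence, the rescaled intervals converge to an interval $I$, $\Omega_n\to\Omega$, and $\Gamma_nu_n$ converges a.e.\ on $I\times\R^d$ to a solution $v$ of the limit of \eqref{frame}. Moreover:
\begin{itemize}
\item[(i)] If $L_n$ is bounded, $v$ is a frame transform of a solution in $\cS$. If $L_n\to\infty$, then $\|v\|_{L^q(I)}\le C(\cS,\vartheta)$.
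\item[(ii)] Let $t_n'\in I_n$ with $(t_n'-t_n)/L_n^2\to\tau\in[-\infty,0]$, and let $w_n=e^{-i(t-t_n')\omega}u_n(t_n')$. Then $\Gamma_nw_n(0)\rightharpoonup\psi:=\lim_{t\to\tau}e^{it\Omega}v(t)$, and $\|\psi\|_2^2=M[v]$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $\xi_n\to\xi_\infty\ne0$. For bounded $L_n$, the convergence and (i) follow from Proposition \ref{lwp}(iii). Let $L_n\to\infty$, so that $q=q_0$ and $\Omega(\zeta)=\frac12\zeta\cdot\omega''(\xi_\infty)\zeta$.

By \eqref{frame}, $v_n=\Gamma_nu_n$ is weakly equicontinuous in $L^2$, so we may assume $v_n(t)\rightharpoonup v(t)$. The $u_n$ are bounded in $X^0(I_n)$. Lemma \ref{smooth} with $\nu\sim K/L_n$ shows that the part of $v_n$ with $|\zeta|>K$ is $O(K^{-1/2}\log K)$ in $L^2_{\rm loc}$, for large $n$. Hence $v_n\to v$ in $L^2_{\rm loc}$ and $F(v_n)\rightharpoonup F(v)$ in $L^{q'}$. Thus $v\in L^q(I)$ is a strong solution of $i\partial_tv=\Omega(D)v-F(v)$.

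Let $m=M[v]\le M_0$, and assume $m>0$. For $\varphi\in L^2$ with compact Fourier support, let $\varphi_n=L_n^{-d/2}e^{i\xi_n\cdot(x-x_n)}\varphi((x-x_n)/L_n)$. Then $\|\varphi_n\|_q\to0$ and $(\omega(D)-|\xi_\infty|^r)\varphi_n\to0$ in $L^2$. First let $\varphi$ be a sharp frequency truncation of $v(0)$. Up to $o(1)$, subtracting $\varphi_n$ from $u_n(t_n)$ lowers $M$ by $\|\varphi\|_2^2$, and lowers both $T$ and $2E$ by $|\xi_\infty|^r\|\varphi\|_2^2$. So \eqref{pos} gives $m|\xi_\infty|^r\le2E_0$.

Consequently, for any $\varphi$ with $\|\varphi\|_2^2<m$, we have $\varphi_n\in\cS$ for large $n$. Apply \eqref{C} to $\varphi_n$, multiply by $L_n^2$ and use \eqref{K}. Since $\beta=1/s$, the limit yields
$$\tfrac2q\|\varphi\|_q^q\le\vartheta\langle\Omega(D)\varphi,\varphi\rangle.$$
By density this holds for all $\varphi\in H^1$ of mass at most $m$. A linear change of variables, from a compact family, turns $\Omega(D)$ into $-\Delta$. Testing on multiples of $Q_0$, for which $\frac2q\|Q_0\|_q^q=\|\nabla Q_0\|_2^2$, gives $\|v\|_2\le\vartheta^{d/4}\|Q_0\|_2$ in the new variables. Theorem \ref{dodson} proves (i).

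For (ii), in either case, let $\hat\varphi\in C_c^\infty$ be supported where $\Omega$ is smooth. Uniform dispersive decay gives $e^{-it\Omega_n}\varphi\to e^{-it\Omega}\varphi$ in $L^q(\R^{1+d})$. Pair Duhamel's formula for $v_n(0)-\Gamma_nw_n(0)$ with $\varphi$ and pass to the limit. This identifies the weak limit as $\psi$. The limit defining $\psi$ is strong because $v\in L^q(I)$, so $\|\psi\|_2^2=M[v]$.
\end{proof}

Two sequences of frames are \emph{equivalent} if
$$\frac{L_n}{L_n'}+\frac{L_n'}{L_n}+L_n|\xi_n-\xi_n'|+\frac{|t_n-t_n'|}{L_n^2}+\frac{|x_n-x_n'-(t_n-t_n')\nabla\omega(\xi_n)|}{L_n}$$
is bounded, and \emph{orthogonal} if it tends to infinity. For equivalent frames, the change of coordinates between them converges along a subsequence to an invertible affine map. For orthogonal frames, the unitary maps $g_nf=(\Gamma_ne^{-it\omega}f)(0)$ satisfy $g_n'g_n^{-1}\rightharpoonup0$. As usual, this follows from separation of scales, separation of frequencies, dispersion and translation, taken in that order.

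\begin{proof}[Proof of Proposition \ref{crit}]
Let $\mathcal L(m)$ be the supremum of $\|u\|_{L^q(\R)}^q$ over solutions in $\cS$ of mass at most $m$. By Lemma \ref{bubble} it is finite for $m<\delta^2$. If some solution does not scatter, then $m_c=\inf\{m:\mathcal L(m)=\infty\}$ is finite.

Let $u_n$ be solutions in $\cS$ with $\limsup M[u_n]\le m_c$. Suppose that $I_n^1,I_n^2,\dots$ are consecutive intervals with $\|u_n\|_{L^q(I_n^i)}=\eta$, and that their number tends to infinity. Let $\Gamma_n^i$ be the frames of Lemma \ref{bubble}.

\smallskip
\textbf{Claim.} \emph{Along a subsequence, $t_n^2-t_n^1$ is bounded, and $u_n(t_n^1,x_n^1+\cdot)$ converges in $L^2$ to the data of a solution in $\cS$ with mass $m_c$ and infinite $L^q([0,\infty))$ norm.}
\smallskip

We may assume that any two of the sequences $\Gamma^i_n$ are equivalent or orthogonal. Fix $\Lambda$ and apply Lemma \ref{limit} on $I_n^1\cup\dots\cup I_n^\Lambda$. In the $i$-th frame we obtain a limit $v^i$, and $I_n^i$ converges to an interval $I^i\ni0$ of length at least $\delta$. Lemma \ref{limit}(ii) with $t_n'=\inf I_n^i$ gives $M[v^i]\ge\delta^2$ and, by Duhamel's formula,
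$$|\langle v^i(t),e^{-it\Omega}\varphi_0\rangle|\ge\delta-C\|v^i\|_{L^q(I^i)}^p,\qquad t\in I^i.$$
Now $e^{-it\Omega}\varphi_0=\varphi_0+O(t)$ in $L^2$, and $\varphi_0\in L^{q'}$. It follows that $\|v^i\|_{L^q(I^i)}\ge c$, with $c$ independent of $\Lambda$.

Within an equivalence class, the functions $|v^i|$ are affine rescalings of one another, and the intervals $I^i$ correspond to nonoverlapping ones. So the class of $i$ has at most $C\|v^i\|_{L^q}^q$ members. Next, use Lemma \ref{limit}(ii) with $t_n'=\inf I_n^1$ and Bessel's inequality. They give $\sum M[v^i]\le m_c$, where the sum has one term for each class. Hence there are at most $m_c/\delta^2$ classes.

Suppose there are two or more classes, or that $L_n^1\to\infty$. Then Lemma \ref{limit}(i) gives $\|v^i\|_{L^q}^q\lesssim1+\mathcal L(m_c-\delta^2)$ for all $i$, which bounds $\Lambda$. Since $\Lambda$ is arbitrary, all frames are equivalent and $L_n^1$ is bounded. Thus $t_n^2-t_n^1$ is bounded, and the weak limit of $u_n(t_n^1+\cdot,x_n^1+\cdot)$ has infinite $L^q([0,\infty))$ norm. Its mass is then at least $m_c$, so the convergence is strong. This proves the claim.

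By the definition of $m_c$ such a sequence $u_n$ exists. Let $v$ be the resulting solution. Divide $[0,\infty)$ into intervals on which $v$ has $L^q$ norm $\eta$, with frame times $t^i\to\infty$. Apply the claim to $v$ itself, starting from any sequence of these intervals. It shows that $t^{i+1}-t^i$ is bounded and that $\{v(t^i)\}$ is precompact in $L^2$ modulo translations. By Proposition \ref{lwp}(i), so is $\{v(t):t\ge t^1\}$.

Let $\mathcal C\subset\cS$ be the $L^2$ closure of all translates of this set. It is forward invariant, and its elements have mass $m_c$. On $\mathcal C$, convergence in $L^2$ implies convergence in $L^q$. So $E$ is lower semicontinuous and attains its minimum on $\mathcal C$. Along the orbit of a minimizer, no $L^2$ limit of translates can lose energy. Such limits are therefore strong in $H^s$.
\end{proof}

\section{Morawetz Estimates}

\subsection{Virial Identity}
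We use an interaction functional, as in \cite{DM}, with a sine weight. This turns the nonlocal commutators into finite differences. Let
$$W_\zeta(\xi)=\hat u(\xi+\tfrac\zeta2)\overline{\hat u(\xi-\tfrac\zeta2)},\qquad m(\zeta)=\int W_\zeta\,d\xi,\qquad\pi_j(\zeta)=\int\xi_jW_\zeta\,d\xi,$$
$$\mathcal M_R=-R\sum_j\operatorname{Im}\big(\pi_j(e_j/R)\,\overline{m(e_j/R)}\big).$$
Formally $\mathcal M_R=\sum_j\iint R\sin(\frac{x_j-y_j}R)\operatorname{Im}(\bar u\partial_ju)(x)|u(y)|^2$. Since $s>\frac12$, we have $|\mathcal M_R|\lesssim R\|u\|_{H^s}^4$ for $R\ge1$.

\begin{lemma}\label{virial}
If the forward orbit of $u$ is precompact in $H^s$ modulo translations, then
$$\frac{d\mathcal M_R}{dt}=rM[u]\big(\cK[u(t)]-\cN[u(t)]\big)+o(1)$$
as $R\to\infty$, uniformly in $t\ge0$.
\end{lemma}
\begin{proof}
With $\omega_\zeta=\omega(\xi+\frac\zeta2)-\omega(\xi-\frac\zeta2)$, we claim that
\begin{equation}\label{flux}
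\partial_tm=-i\int\omega_\zeta W_\zeta,\qquad\partial_t\pi_j=-i\int\xi_j\omega_\zeta W_\zeta+i\zeta_j\frac aq\int e^{-i\zeta\cdot x}|u|^q.
\end{equation}
The first identity is immediate. For the second, replace $\xi_j$ by $\sin(h\xi_j)/h$. This gives $h^{-1}\int e^{-i\zeta\cdot x}\operatorname{Im}(\bar u_-u_+)$ with $u_\pm=u(\cdot\pm he_j/2)$, which may be differentiated in time. The nonlinearity contributes $h^{-1}$ times the integral of $e^{-i\zeta\cdot x}$ against
$$(|u_+|^a-|u_-|^a)\operatorname{Re}(\bar u_-u_+)=\tfrac aq(|u_+|^q-|u_-|^q)+O\big((|u_+|^a+|u_-|^a)|u_+-u_-|^2\big).$$
By Lemma \ref{kato} and \eqref{besov}, the error contributes $O(h^{2s-1})$ on a compact time interval. Letting $h\to0$ proves \eqref{flux}.

For $\zeta=e_j/R$ we have $R\omega_\zeta\to rJ_j$ and $|R\omega_\zeta|\lesssim\langle\xi\rangle^{r-1}$. So, uniformly on compact subsets of $H^s$,
$$\frac{d\mathcal M_R}{dt}\to rMT-\frac{da}qM\|u\|_q^q-rP\cdot V=rM(\cK-\cN).$$
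Both sides are invariant under translations of $u$, and the lemma follows.
\end{proof}

\subsection{Coercivity}
For $f\neq0$ put $\varepsilon=\sigma/s$, $k=\cK[f]/T[f]$, $y=1-k$ and
$$\tau=\inf\{T[g]/T[f]:\ \|g\|_2=\|f\|_2,\ \|g\|_q=\|f\|_q\}\in(0,1].$$
Thus $y$ is the fraction of the kinetic energy lost in the virial identity, and $1-\tau$ is the fraction that can be removed.

\begin{proposition}\label{key}
Suppose $y>0$.
\begin{itemize}
\item[(i)] In all cases, $\tau^{1/s}\le k/(2s-1)$.
\item[(ii)] If $s\ge s_d$, then $\tau^{1/s}\le k(1+y/\varepsilon)^\varepsilon$.
\item[(iii)] If $d\ge3$ and $s\ge\frac34$, then $\tau^{5/(4s)}\le k(1+2y)^{1/2}$.
\end{itemize}
\end{proposition}

By scaling we assume $M[f]=T[f]=1$. Write $\EE$ for integration against the probability measure $|\hat f|^2d\xi$, and $\rho=|\xi|$. Then
$$\EE\rho^r=1,\qquad P=\EE\xi,\qquad V=\EE J(\xi),\qquad y=P\cdot V\in(0,1].$$
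We use two competitors $g$. For small $y$ it is $|f|$.

\begin{lemma}\label{small}
Let $\sigma\le\frac14$. Then $\tau^{1/s}\le1-\gamma$, where
$$\gamma=2^\sigma(1-c\sigma)^2(3y/2)^{\frac\sigma{1-2\sigma}}\,y.$$
Here $c=\frac54$, and one may take $c=\frac76$ if $\sigma\le\frac16$.
\end{lemma}
\begin{proof}
With $c_s=s/\Gamma(1-s)$ we have
$$x^s=c_s\int_0^\infty(1-e^{-tx})\frac{dt}{t^{1+s}},\qquad sx^{-\sigma}=c_s\int_0^\infty e^{-tx}\frac{dt}{t^s}.$$
The heat kernel is positive, so $\langle|f|,e^{t\Delta}|f|\rangle\ge\EE e^{-t|\xi-b|^2}$ for every $b\in\R^d$. We may choose a different $b$ for each $t$. Hence, for $\lambda,\mu>0$,
$$\lambda^s\tau\le\lambda^sT[|f|]\le c_s\int_0^\infty\EE\big(1-e^{-t\lambda|\xi-e^{-\mu t}b|^2}\big)\frac{dt}{t^{1+s}}.$$
Bounding the concave function $x\mapsto1-e^{-tx}$ by its tangent at $x=\rho^2$ gives
$$\lambda^s\tau\le1-s+s\lambda\,\EE\big[\rho^r-2b\cdot\xi(\rho^2+\mu)^{-\sigma}+|b|^2(\rho^2+2\mu)^{-\sigma}\big].$$
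Let $V_\mu=\EE\,\xi(\rho^2+\mu)^{-\sigma}$. Choosing $b=(2\mu)^\sigma V_\mu$ and $\lambda=\tau^{-1/s}$, we obtain
\begin{equation}\label{dia}
\tau^{1/s}\le1-(2\mu)^\sigma|V_\mu|^2\qquad\text{for all }\mu>0.
\end{equation}

Let $C_\sigma=\sup_{\rho>0}\rho\big(\rho^{-2\sigma}-(1+\rho^2)^{-\sigma}\big)$. The substitution $\rho\mapsto1/\rho$ shows that also $C_\sigma=\sup\rho^{1-r}(1-(1+\rho^2)^{-\sigma})$. Using $\EE1=1$ and $\EE\rho^r=1$ respectively, we get
$$|V-V_\mu|\le C_\sigma\mu^{\frac12-\sigma},\qquad|P-\mu^{-\sigma}V_{1/\mu}|\le C_\sigma\mu^{\frac12-\sigma}.$$
One of $|V|,|P|$ is at least $\sqrt y$. Apply \eqref{dia} at $\mu$ or at $1/\mu$ accordingly, where $\mu^{1-2\sigma}=3y/2$. In both cases
$$1-\tau^{1/s}\ge(2\mu)^\sigma\big(1-\sqrt{3/2}\,C_\sigma\big)_+^2\,y.$$

It remains to bound $C_\sigma/\sigma=\sup_\rho\rho\int_{\rho^2}^{1+\rho^2}t^{-1-\sigma}dt$, which is convex in $\sigma$. At $\sigma=0$ it equals $\sup\rho\log(1+\rho^{-2})=0.804\ldots$. At $\sigma=\frac14$ it equals $1.017\ldots$; the maximum is attained when $\rho^2=0.078\ldots$ is the positive root of $3x^4+14x^3+22x^2+11x=1$. So $C_\sigma/\sigma\le0.81+0.84\sigma$, and $\sqrt{3/2}\,C_\sigma\le c\sigma$.
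\end{proof}

For large $y$ we shift the frequency and change variables linearly. Put
$$\mathsf e=(r-1)^{-1/\varepsilon}=\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^{1/\varepsilon},$$
which increases with $\varepsilon$.

\begin{lemma}\label{large}
We have $\tau^{1/s}\le k\,[\mathsf e(1+y)/2]^\varepsilon$. If $s\ge\frac34$, then also
$$\tau^{1/s}\le k\,[\mathsf e^{1/d}(1.222+c'y)]^\varepsilon.$$
Here $c'=0.4$, and one may take $c'=0.37$ if $s\ge\frac56$.
\end{lemma}
\begin{proof}
Choose coordinates so that $e_1$ bisects the angle between $P$ and $V$. Then $P_1,V_1>0$ and $P_1V_1\ge y$. Let $b=y^{1/r}e_1$ and $\kappa(\xi)=(\xi-b)\cdot(J(\xi)-J(b))\ge0$. By the arithmetic-geometric mean inequality,
$$\EE\kappa=1+y-|b|V_1-|b|^{r-1}P_1\le1-y=k.$$
Write $\xi=(\xi_1,\xi_\perp)$ and $H(\xi)=(r-1)(\xi_1-|b|)^2+|\xi_\perp|^2$. We claim that
\begin{align}
(r-1)|\xi-b|^2&\le\kappa\,\big(\tfrac{\rho+|b|}2\big)^{2\sigma}\le\kappa\,\big(\tfrac{\rho^r+|b|^r}2\big)^\varepsilon,\label{p1}\\
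H&\le\kappa\,(1.222\rho^r+c'|b|^r)^\varepsilon\qquad(s\ge\tfrac34).\label{p2}
\end{align}
The competitor $e^{-ib\cdot x}f$ gives $\tau\le\EE|\xi-b|^r$. Composing it with a diagonal map of determinant one gives $\tau\le(r-1)^{-s/d}\EE H^s$. Since $\varepsilon s=1-s$, the lemma follows from the claims by H\"older's inequality.

By homogeneity, we prove the claims for $b=e_1$. We have $DJ(z)\ge(r-1)|z|^{-2\sigma}$ and $|e_1+t(\xi-e_1)|\le1-t+t\rho$. Integrating over $t\in[0,1]$ and using Jensen's inequality gives \eqref{p1}.

\emph{Proof of \eqref{p2} for $\rho\le1$.} Here
\begin{align*}
H&\le(r-1)(1-\rho)^2+2(\rho-\xi_1),\\
\kappa&=(1-\rho)(1-\rho^{r-1})+(1+\rho^{-2\sigma})(\rho-\xi_1).
\end{align*}
Compare the first terms by \eqref{p1} at $\rho e_1$, and the second terms by convexity of $t^{-2\sigma}$. This gives $H\le\kappa(\frac{1+\rho}2)^{r\varepsilon}$. Convexity of $t^r$, with weights $0.205$ and $0.795$, gives
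$$\big(\tfrac{1+\rho}2\big)^r\le\tfrac12(0.41)^{1-r}\rho^r+\tfrac12(1.59)^{1-r}\le1.222\rho^r+c'.$$

\emph{Proof of \eqref{p2} for $\rho\ge1$.} Let $z=\xi_1-1$ and $D=2(\sqrt\rho-1)$. Since $4\sigma\le1$, we have $0\le\rho^{2\sigma}-1\le2\sigma D$. Also
$$H-\kappa\rho^{2\sigma}=z(\rho^{2\sigma}-1-2\sigma z).$$
This is nonpositive unless $0<z<D$, and then it is at most $2\sigma z(D-z)$. In that case, expanding $\rho^2=(1+D/2)^4$,
\begin{align*}
H=\rho^2-1-2z-2\sigma z^2&\ge\big[2(D-z)+\tfrac12D^3\big]+D^2+\tfrac12(D^2-z^2)\\
&\ge(\sqrt{27}+4+1)\,z(D-z),
\end{align*}
where we used $D^3\ge\frac{27}4z^2(D-z)$. Hence $(1-\sigma/5)H\le\kappa\rho^{2\sigma}$. Finally $(1-\sigma/5)^{-1}\le e^{\varepsilon/5}\le1.222^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Part (i) is contained in Lemma \ref{large}.

(ii) Let $y\ge\frac13$. The condition $s\ge s_d$ means $\varepsilon\le\frac1{12},\frac19,\frac15$ for $d=1$, $d=2$, $d\ge3$. Use the first bound of Lemma \ref{large} for $d=1$ and the second otherwise. The brackets are at most
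\begin{gather*}
7.43\,\tfrac{1+y}2\le1+12y,\qquad2.73\,(1.222+0.37y)\le1+9y,\\
1.97\,(1.222+0.37y)\le1+5y,
\end{gather*}
respectively. Each is therefore at most $1+y/\varepsilon$.

Let $y\le\frac13$, and take $\gamma$ from Lemma \ref{small} with $c=\frac76$. The function $y^{\sigma/(1-2\sigma)}(1-2\sigma+2\sigma/y)$ decreases on $(0,1]$. Evaluating it at $\frac13$ gives
$$\frac{\gamma\,(y+2\sigma k)}{y^2}\ge2^{-\sigma/2}\big(1-\tfrac76\sigma\big)^2(1+4\sigma).$$
The right side is log-concave in $\sigma$. It equals $1$ at $\sigma=0$ and $1.02\ldots$ at $\sigma=\frac16$, so it is at least $1$. Thus
$$\tau^{1/s}\le1-\frac{y^2}{y+2\sigma k}=k\,\frac{1+\varepsilon t}{1-\varepsilon t},\qquad t=\frac y{2\varepsilon+y}.$$
Convexity of $\operatorname{artanh}$ gives $\frac{1+\varepsilon t}{1-\varepsilon t}\le(\frac{1+t}{1-t})^\varepsilon=(1+y/\varepsilon)^\varepsilon$.

(iii) We need $(\tau^{1/s})^{5/2}\le k^2(1+2y)=1-3y^2+2y^3$. For $y\le0.45$, the quantity $\gamma$ with $c=\frac54$ is smallest at $\sigma=\frac14$, so $\gamma\ge0.68y^{3/2}$. Then
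$$(1-0.68y^{3/2})^{5/2}\le1-1.7y^{3/2}+0.867y^3\le1-3y^2+2y^3,$$
because $3y^{1/2}-1.133y^{3/2}\le1.68$ on this range. For $y\ge0.45$, Lemma \ref{large} and $\mathsf e\le8$ give $\tau^{1/s}\le k(2.5+0.8y)^{1/3}$. The function $k^{1/2}(2.5+0.8y)^{5/6}$ decreases in $y$ and is less than $1.8$ at $y=0.45$. So it is less than $1+2y$.
\end{proof}

\begin{corollary}\label{coer}
Condition \eqref{C} holds under the hypotheses of Theorem \ref{main}(a), Theorem \ref{second}(a) or Theorem \ref{second}(b).
\end{corollary}
\begin{proof}
Let $f\in\cS\setminus\{0\}$ and $n=\cN[f]/T[f]$. Applying \eqref{GN} to the competitors gives $n\le\cG[f]\tau^\beta\le h_0\tau^\beta$. If $k\ge1$, then $n\le h_0k$. Let $k<1$. Since $\beta\ge1/s$, Proposition \ref{key}(i) gives $n\le\frac{h_0}{2s-1}k$. This covers Theorem \ref{second}(a).

For the other cases let $\Psi(x)=x\big(1+\frac{1-x}{\beta-1}\big)^{\beta-1}$. It increases on $[0,1]$, while $\Psi(x)/x$ decreases. The identity $2E=T(1-n/\beta)$ gives $\cH[f]=\cG[f]\Psi(n)/n$. Therefore
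$$\Psi(n)\le\cH[f]\tau^\beta\le h_0\tau^\beta.$$
Next, $(1+y/t)^t$ increases with $t$. If $s\ge s_d$, we use $\beta-1\ge\varepsilon$ and Proposition \ref{key}(ii). If $\frac34\le s<\frac56$ and $p\ge1+\frac5d$, we use $\beta\ge\frac5{4s}>\frac32$ and Proposition \ref{key}(iii). In both cases $\tau^\beta\le\Psi(k)$, so $\Psi(n)\le h_0\Psi(k)$. This gives first $n\le k$, and then $n\le h_0k$.
\end{proof}

\subsection{Morawetz Estimate}
\begin{proposition}\label{mor}
Under \eqref{C}, no nonzero solution in $\cS$ has a forward orbit that is precompact in $H^s$ modulo translations.
\end{proposition}
\begin{proof}
For such a solution, Lemma \ref{virial} and \eqref{C} give
$$\frac1t\int_0^t\|u(t')\|_q^q\,dt'\lesssim\frac Rt+o_{R\to\infty}(1).$$
The left side is bounded below, by precompactness and conservation of mass. Letting $t\to\infty$ and then $R\to\infty$ gives a contradiction.
\end{proof}

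Corollary \ref{coer} and Propositions \ref{crit} and \ref{mor} prove Theorem \ref{main}(a) and Theorem \ref{second}(a),(b).

\section{Appendix}

\subsection{Traveling waves}
We prove Theorem \ref{main}(b) and Theorem \ref{second}(c). Let $\frac12<s<1$, $0<s_c<s$, $\delta=2s-1$ and $L\ge2$. Put
$$\mathfrak m(\xi)=|\xi|^r-r\xi_1+\delta+\mu,\qquad\mu=\delta L^{-2}.$$
By convexity $\mathfrak m\ge\mu$. For $|\xi|\ge e^2$ we have $\mathfrak m\ge(1-re^{-2\delta})|\xi|^r\ge\frac\delta2|\xi|^r$. So $\mathfrak m\gtrsim\mu\langle\xi\rangle^r$, with an absolute constant. The infimum
$$\mathcal I=\inf\{\langle\mathfrak m(D)f,f\rangle:\|f\|_q=1\}$$
is attained by the usual argument. After translations a minimizing sequence has a nonzero weak limit, and the Brezis--Lieb lemma excludes splitting because $q>2$. A multiple $\varphi$ of a minimizer satisfies
$$\mathfrak m(D)\varphi=F(\varphi),\qquad\langle\mathfrak m(D)\varphi,\varphi\rangle=\mathcal I^{q/a}.$$
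Then $u=e^{i(\delta+\mu)t}\varphi(x-rte_1)$ solves \eqref{eq}. Subcritical elliptic regularity gives $\varphi\in L^\infty$, so $F(\varphi)\in H^s$ and $u$ lies locally in $X^s$. It does not scatter, since $\|u(t)\|_q$ is constant.

For $|\xi-e_1|\le\frac12$ we have $\mathfrak m\lesssim\delta(\xi_1-1)^2+|\xi_\perp|^2+\mu$. Test with a function whose Fourier transform is a bump on a box around $e_1$, of side $\sim1/L$ in $\xi_1$ and $\sim\sqrt\delta/L$ in the other directions. This gives $\mathcal I\lesssim\mu(\delta^{(d-1)/2}L^{-d})^{-a/q}$. Hence
$$\|\varphi\|_{H^s}^a\lesssim(\mu^{-1}\mathcal I^{q/a})^{a/2}\lesssim\delta^{1-\frac{(d-1)a}4}L^{\frac{da}2-2},$$
with constants independent of $s$ and $L$.

By \eqref{GN}, $\cG[\varphi]\lesssim C_{GN}\|\varphi\|_{H^s}^a$. Also $\cH[\varphi]\le e\,\cG[\varphi]$, because $E\le T/2$. Here $E[\varphi]\ge0$ when $\cG[\varphi]<1$, and also when $d=1$, $p\ge5$: in that case Lemma \ref{virial} gives $\cN=\cK$, and the first identity in \eqref{flux} gives $V=M$. Together with $\langle\mathfrak m(D)\varphi,\varphi\rangle=\|\varphi\|_q^q$, these yield $\cN=T-P$ and $(\frac q{2\beta}-r)\cN=(\delta+\mu)M-\delta T$. As $\frac q{2\beta}-r=\frac{2r}a$ and $M\le T$ by H\"older's inequality, $\cN\le\frac{a\mu}{2r}T\le T$ once $L^2\ge a$.

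If $a<4/d$, letting $L\to\infty$ proves Theorem \ref{main}(b). If $d=1$, then $C_{GN}$ is bounded uniformly in $s$, by scaling and the embedding $H^{1/2}(\R)\subset L^q(\R)$. Taking $L^2=a$ proves Theorem \ref{second}(c). \qed

\end{document}
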